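\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}

\title{\textbf{Toric Coordinates for the \\ Hirota Variety of a Simplex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Agostini, Fevola, Mandelshtam and
Sturmfels on the prime ideal of the Hirota variety of a simplex.
A triangular substitution makes the parametrization monomial and changes
no leading monomial. The Gr\"obner basis property then follows from its
definition, by comparing two monomials. The same substitution
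presents the ideal by $2 \times 2$ minors.
\end{abstract}

\section{Introduction}
\label{sec1}

Many solutions of the {\em Kadomtsev-Petviashvili (KP) equation}
\cite{Kodama} have the form $2 \partial_x^2 \log \tau$,
where the tau function $\tau(x,y,t)$ obeys Hirota's bilinear equation
\begin{equation}
\label{eq:hirota}
\tau \tau_{xxxx} - 4\tau_{xxx}\tau_x + 3\tau_{xx}^2
+ 4\tau_{x}\tau_t - 4 \tau \tau_{xt} + 3\tau \tau_{yy} - 3\tau_y^2 \,\,=\,\, 0.
\end{equation}
Agostini, Fevola, Mandelshtam and Sturmfels \cite{AFMS} obtain tau functions
from tropical limits of algebraic curves. These are sums of exponentials, one for each
vertex of a Delaunay polytope. For the $g$-simplex, the sum is
\begin{equation}
\label{eq:tau}
\tau(x,y,t) \,\,=\,\, a_0 \,+\, \sum_{j=1}^g a_j \,{\rm exp}[\,u_j x + v_j y + w_j t\,].
\end{equation}
Its {\em Hirota variety} $\mathcal{H}$ is the set of points $({\bf u},{\bf v},{\bf w})$
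for which (\ref{eq:tau}) solves (\ref{eq:hirota}) for all $a_0,\ldots,a_g$.
It lies in the weighted projective space $\mathbb{WP}^{3g-1}$, where
$u_j,v_j,w_j$ have degrees $1,2,3$. Up to the sign of ${\bf v}$, it is parametrized by
\begin{equation}
\label{eq:para}
u_j \,\mapsto\, \kappa_j - \kappa_0 , \quad
v_j \,\mapsto\, \kappa_j^2 - \kappa_0^2 , \quad
w_j \,\mapsto\, \kappa_j^3 - \kappa_0^3 \qquad {\rm for} \,\, j = 1,\ldots,g.
\end{equation}
Our subject is the main theorem on Hirota varieties in that paper,
\cite[Theorem 10]{AFMS}. It lists $2g^2-g$ minimal generators for the
prime ideal of (\ref{eq:para}), and it asserts that they form a minimal Gr\"obner basis.

The proof in \cite{AFMS} degenerates (\ref{eq:para}) to a toric variety.
It rests on three outside results: a Gr\"obner basis for the toric ideal
\cite[\S 14.A]{gbcp}, a criterion for Khovanskii bases \cite[Theorem 2.17]{KM},
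and a theorem that lifts Gr\"obner bases along the degeneration \cite[Proposition 5.2]{KM}.
Later work treats cubes \cite{FM} and hypersimplices \cite{ACFM}, but we are not
aware of a second proof of this theorem. The proof below needs none of the three results.
The reason is that no degeneration is required: in suitable coordinates, the variety
is already toric.

\begin{example}[$g=1$] \label{ex:g1}
Here $\mathcal{H}$ is defined by the quartic $4wu-3v^2-u^4$.
Replacing $v$ by $2v+u^2$ and $w$ by $3w+3uv+u^3$ turns this into the
binomial $12(wu - v^2)$. The lexicographic leading monomial
is $wu$ both before and after the substitution.
\end{example}

The generators, the parameters in (\ref{eq:phi}) and the toric variety in (\ref{eq:mu})
all come from \cite{AFMS}. What we add is the substitution of Example \ref{ex:g1}
and the argument it permits. Triangular changes of coordinates were used to
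make tangential and secant varieties toric in \cite{MOZ, SZ}, and
substitutions that respect a term order were studied by Hong \cite{Hong}.
Our toric variety is a rational normal scroll, for which Gr\"obner bases are well known
\cite{KPU, MS, gbcp}. Closest to our treatment of it is \cite[Theorem 3.2]{MS}, whose proof
also compares two monomials with the same image, for a different lexicographic order.
No result from these sources is assumed.

The plan is as follows. Section \ref{sec2} states the theorem and contains its
entire proof. Section \ref{sec3} records consequences.
Corollary \ref{cor:minors} gives the determinantal presentation, and
Proposition \ref{prop:components} recovers the components of $\mathcal{H}$.

\section{The Prime Ideal}
\label{sec2}

Fix a field $\KK$ of characteristic zero, and let $I$ be the kernel of (\ref{eq:para})
in the polynomial ring $S = \KK[{\bf u},{\bf v},{\bf w}]$.
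As in \cite{AFMS}, we write $\kappa_0 = s$ and $\kappa_j = u_j+s$.
Then $I$ is the kernel of the homomorphism $S \rightarrow \KK[s,{\bf u}]$ given by
\begin{equation}
\label{eq:phi}
\phi \,: \quad u_j \mapsto u_j, \quad v_j \mapsto 2u_j s + u_j^2, \quad
w_j \mapsto 3u_j s^2 + 3u_j^2 s + u_j^3 .
\end{equation}
This map factors as $\phi = \mu \circ \psi$, where
$\psi : S \rightarrow S$ and $\mu : S \rightarrow \KK[s,{\bf u}]$ are
\begin{align}
\label{eq:psi}
\psi \,: \quad & u_j \mapsto u_j, \quad v_j \mapsto 2v_j + u_j^2, \quad
w_j \mapsto 3w_j + 3u_j v_j + u_j^3 , \\
\label{eq:mu}
\mu \,: \quad & u_j \mapsto u_j, \quad v_j \mapsto u_j s, \quad w_j \mapsto u_j s^2 .
\end{align}
We use the lexicographic term order with $x_1 \prec x_2 \prec \cdots \prec x_{3g}$, where
$$ (x_1,x_2,\ldots,x_{3g}) \,\,=\,\, (u_g,\ldots,u_1,\,v_g,\ldots,v_1,\,w_g,\ldots,w_1). $$
For each $j$, the variables in the triple $u_j,v_j,w_j$ are spaced $g$ positions apart.

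\begin{theorem}[{\cite[Theorem 10]{AFMS}}] \label{thm:main}
The following $2g^2-g$ polynomials minimally generate the prime ideal $I$.
They also form a minimal Gr\"obner basis, whose leading monomials are underlined:
\begin{itemize}
\item[(a)] $\underline{v_i u_j} - v_j u_i - u_i u_j (u_i-u_j)\,$ for $i < j$,
\item[(b)] $4 \underline{w_i u_i} - 3 v_i^2 - u_i^4\,$ for all $i$,
\item[(c)] $4 \underline{w_j u_i} - 3 v_i v_j + 3 u_i (u_i-u_j) v_j - u_i u_j^3\,$ for $i \neq j$,
\item[(d)] $4 \underline{w_i v_j} - 4 w_j v_i + 3 u_i v_j (v_j-v_i)
+ u_i v_j (u_j-u_i)(u_i-2u_j) + u_i u_j^3 (u_i-u_j)\,$ for $i<j$.
\end{itemize}
\end{theorem}

\begin{proof}
By inspection, the underlined monomials are leading for $\prec$, and they are
precisely the products $x_a x_b$ with $b > a+g$.

We first check that (a)-(d) lie in $I$. Put $r_j = 2s+u_j$ and
$\delta = u_i-u_j = r_i-r_j$. After the substitution (\ref{eq:phi}) we have
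$v_j = u_j r_j$ and $4w_j = 3 v_j r_j + u_j^3$.
So (a) becomes $u_iu_j(r_i-r_j-\delta) = 0$, and (c) becomes
$3u_iv_j(r_j-r_i+\delta) = 0$. The case $i=j$ of the latter is (b). Moreover,
$$ 4w_iv_j - 4w_jv_i \,=\, 3\delta v_iv_j + u_i^3v_j - u_j^3v_i
\,=\, \delta u_iv_j(3r_i+u_i+u_j) - \delta u_iu_j^3 $$
and $v_i-v_j = \delta(r_i+u_j)$. Hence (d) becomes
$$ \delta u_iv_j \bigl[\,(3r_i+u_i+u_j) - 3(r_i+u_j) - (u_i-2u_j)\,\bigr] \,=\, 0. $$

Now let $m$ be the leading monomial of a nonzero $f \in I$. The map $\psi$ sends each
variable, and hence each monomial, to a nonzero multiple of itself plus smaller terms.
So $m$ is also the leading monomial of $\psi(f)$. Since $\mu(\psi(f)) = 0$
and $\mu$ takes monomials to monomials, there is a monomial $m'$ with
$$ m' \prec m \qquad {\rm and} \qquad \mu(m') = \mu(m). $$
Divide $m$ and $m'$ by their greatest common divisor. Both relations persist, and now
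the largest variable $x_b$ in $m$ exceeds every variable in $m'$.
The exponents of $u_1,\ldots,u_g$ in $\mu(m)$ and $\mu(m')$ agree, so we can match the
variables of $m$ with those of $m'$, counted with multiplicity, so that partners lie in the
same triple $u_j,v_j,w_j$. The partner of $x_b$ is smaller than $x_b$, so it
contributes a smaller power of $s$. The total powers of $s$ agree, so some variable
$x_a$ of $m$ has a partner $x_c$ that contributes a larger power of $s$. Then
$$ a+g \,\leq\, c \,<\, b. $$
Thus $x_a x_b$ is an underlined monomial that divides the leading monomial of $f$.
This says that (a)-(d) are a Gr\"obner basis of $I$. In particular, they generate $I$.

The underlined monomials are distinct products of two variables, so none divides another,
and the Gr\"obner basis is minimal. Finally, give all variables degree one.
The polynomials (a)-(d) have no terms of degree below two. Their parts of degree two
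have distinct leading monomials, so these parts are linearly independent over $\KK$.
Hence no generator is an $S$-linear combination of the others.
\end{proof}

\section{Scrolls and Components}
\label{sec3}

The map $\psi$ is an automorphism of $S$ that respects the degrees $1,2,3$.
Its inverse fixes $u_j$, and it sends $v_j$ and $w_j$ to
$$ \tilde v_j \,=\, \tfrac{1}{2}(v_j - u_j^2) \qquad {\rm and} \qquad
\tilde w_j \,=\, \tfrac{1}{6}(2w_j - 3u_jv_j + u_j^3). $$
In these coordinates on $\mathbb{WP}^{3g-1}$, the four families (a)-(d)
can be replaced by one.

\begin{corollary} \label{cor:minors}
The ideal $I$ has a Gr\"obner basis consisting of the $2 \times 2$ minors of
$$ \begin{pmatrix}
u_g & \cdots & u_1 & \tilde v_g & \cdots & \tilde v_1 \\
\tilde v_g & \cdots & \tilde v_1 & \tilde w_g & \cdots & \tilde w_1
\end{pmatrix}. $$
\end{corollary}

\begin{proof}
Since $\phi \circ \psi^{-1} = \mu$, applying $\phi$ makes the second row equal to $s$
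times the first. So the minors lie in $I$. The minor in columns $a < b$ has
leading monomial $x_a x_{b+g}$, and these are all the monomials underlined
in Theorem~\ref{thm:main}.
\end{proof}

Thus $S/I$ is isomorphic to the coordinate ring of the rational normal scroll
of type $(2,\ldots,2)$. This explains the number $2g^2-g = \binom{2g}{2}$.

We next return to the differential equation. The following statement is
\cite[Lemma 9]{AFMS}. It was not used above, and we prove it so that the link between
$I$ and $\mathcal{H}$ is self-contained as well. Points are taken over the algebraic
closure of $\KK$.

\begin{proposition} \label{prop:components}
The Hirota variety $\mathcal{H}$ is the union of the $g$-dimensional variety $V(I)$
and its image under ${\bf v} \mapsto -{\bf v}$. The two are distinct for $g \geq 2$.
\end{proposition}

\begin{proof}
Set $u_0=v_0=w_0=0$ and
$$ P_{ij} \,=\, (u_i-u_j)^4 - 4(u_i-u_j)(w_i-w_j) + 3(v_i-v_j)^2 . $$
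When (\ref{eq:tau}) is inserted into (\ref{eq:hirota}), the coefficient of
$a_ia_j$ is $P_{ij}$ times an exponential. So $\mathcal{H}$ is cut out by the $P_{ij}$.
These vanish on (\ref{eq:para}), by (b) with $\kappa_j$ in place of $\kappa_0$,
and they are invariant under ${\bf v} \mapsto -{\bf v}$. This gives one inclusion.

Conversely, take a point of $\mathcal{H}$. If $u_i=0$ then $P_{0i}=0$ forces $v_i=0$.
In particular, if ${\bf u}=0$ then (a)-(d) vanish, and the point is in $V(I)$.
So assume that $J = \{ j : u_j \neq 0\}$ is nonempty. For $i \notin J$ and $j \in J$ we have
$P_{ij}-P_{0j} = 4u_jw_i$, and hence $u_i=v_i=w_i=0$.
For $j \in J$ put $r_j = v_j/u_j$. Then $P_{0j}=0$ reads $4w_j = 3v_jr_j+u_j^3$, and therefore
$$ P_{ij} \,=\, 3u_iu_j \bigl[\,(r_i-r_j)^2 - (u_i-u_j)^2\,\bigr] \qquad {\rm for} \,\, i,j \in J. $$
So any two of the pairs $(r_j-u_j,\,r_j+u_j)$ agree in one coordinate. It follows that one
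coordinate is constant on $J$. Indeed, if two pairs differ in the first coordinate, then
every pair differs there from one of them, and so it shares their second coordinate.
After changing the sign of ${\bf v}$ if necessary, we have $r_j-u_j = 2s$ for a
single scalar $s$. The point is then given by (\ref{eq:phi}).

The parameter $s = \tilde v_1/u_1$ is recovered from a general point, so
the cone over $V(I)$ has dimension $g+1$. On the image of (\ref{eq:phi}) under
${\bf v} \mapsto -{\bf v}$, the cubic (a) equals $-2u_iu_j(u_i-u_j)$.
Hence the two varieties differ for $g \geq 2$.
\end{proof}

\begin{remark}
Finite sums like (\ref{eq:tau}) arise from the limit formula in \cite[Theorem 3]{AFMS}.
Let $Q$ be positive definite, let $R(\e) \rightarrow R(0)$ as $\e \rightarrow 0^+$, and suppose
$E({\bf c}) = \frac{1}{2}{\bf c}^TQ{\bf c} - {\bf c}^TQ{\bf a}$ is nonnegative on $\ZZ^g$.
The formula says that
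$$ \sum_{{\bf c} \in \ZZ^g} {\rm exp}\Bigl[ -\frac{E({\bf c})}{\e}
+ \frac{1}{2}{\bf c}^TR(\e){\bf c} + {\bf c}^T{\bf z} \Bigr]
\,\,\longrightarrow \sum_{E({\bf c}) = 0}
{\rm exp}\Bigl[\, \frac{1}{2}{\bf c}^TR(0){\bf c} + {\bf c}^T{\bf z} \Bigr]. $$
It is derived in \cite{AFMS} by taking limits term by term, and we claim no simplification
of that step. To justify it, choose $M$ and $\e_0$ such that $\|R(\e)\| \leq M$ for
$0 < \e \leq \e_0$ and all eigenvalues of $Q/\e_0$ exceed $M$. Then the terms are
dominated by the summable Gaussian
${\rm exp}[-E({\bf c})/\e_0 + \frac{1}{2}M|{\bf c}|^2 + |{\bf c}||{\bf z}|\,]$.
\end{remark}

We close with the higher times of the KP hierarchy. With $n$ times, the
parametrization (\ref{eq:para}) becomes $u_{jk} \mapsto \kappa_j^k - \kappa_0^k$ for
$k=1,\ldots,n$. By the binomial theorem it factors as $\mu \circ \psi$, where
$$ \mu(u_{jk}) \,=\, u_{j1} s^{k-1} \qquad {\rm and} \qquad
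\psi(u_{jk}) \,=\, \sum_{\ell=1}^k \binom{k}{\ell-1} u_{j1}^{k-\ell} u_{j\ell} . $$
Order the $ng$ variables in $n$ blocks, as in Section \ref{sec2}. Then $\psi(u_{jk})$ has
leading term $k u_{jk}$, and the matching argument applies unchanged. So the prime ideal has
a Gr\"obner basis consisting of the $2 \times 2$ minors of the $2 \times (n-1)g$ matrix
with columns $\bigl(\psi^{-1}(u_{jk}),\,\psi^{-1}(u_{j,k+1})\bigr)^T$.

\end{document}
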